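# A uniform Weyl law with bounded remainder for multiband prolate matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be the $N\times N$ prolate matrix of a union $W$ of $J$ frequency bands. We prove that the number of eigenvalues above any threshold $\lambda\in(0,1)$ differs by at most $7J$ from the mass that a weighted equilibrium measure gives to $W$. There is no restriction on $N$, on $\lambda$, or on the sizes and positions of the bands, and the order $J$ of the remainder is optimal. We deduce explicit two-sided bounds for the transition region, a three-term Landau–Widom law, and the size of the exponentially small eigenvalues up to bounded factors. We also show that multiband modulated DPSS dictionaries have optimal size to second order.

## 1. Introduction

Identify a frequency $f\in\mathbb R/\mathbb Z$ with the point $z=e^{i\theta}=e^{2\pi if}$ of the unit circle $\mathbb T=\partial\mathbb D$. Let $m$ be normalized arc length and write $|E|=m(E)$. Throughout, $W\subsetneq\mathbb T$ is a union of $J\ge1$ disjoint closed nondegenerate arcs, called *bands*. The complementary arcs are *gaps*, and $w=\min(|W|,1-|W|)$.

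The multiband prolate matrix
$$B=\Big(\int_W e^{2\pi if(j-k)}\,df\Big)_{0\le j,k<N}$$
has eigenvalues $1>\lambda_0\ge\dots\ge\lambda_{N-1}>0$. Put
$$n(\lambda)=\#\{l:\lambda_l>\lambda\},\qquad P(\varepsilon)=\#\{l:\varepsilon\le\lambda_l\le1-\varepsilon\},\qquad L=L(\lambda)=\log\frac{1-\lambda}{\lambda}.$$

### 1.1 Previous results

**Several bands.** Zhu and Wakin [1, Theorems 3.2–3.4] proved that $P(\varepsilon)=O\big(J\log N/(\varepsilon(1-\varepsilon))\big)$ and that the eigenvalues cross $1/2$ at an index $N|W|+O(J)$. For fixed $W$ they also proved exponential clustering at $0$ and $1$, without identifying the rates.

The best explicit bounds I know are due to Gomez, Huber and Mayeli [2], who extended the one-band estimates of Karnik, Romberg and Davenport [3]. They proved
$$\#\{l:\varepsilon<\lambda_l<1-\varepsilon\}\le 2J\Big\lceil\frac{\log 4N}{\pi^2}\,\log\frac4{\varepsilon(1-\varepsilon)}\Big\rceil, \tag{1}$$
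and a variant with main term $\frac{2J}{\pi^2}\log(8N|W|+4)\log\frac5{\varepsilon(1-\varepsilon)}$.

In continuous time, with time–bandwidth product $c$, Landau and Widom [4] found two-term asymptotics for a fixed threshold, with remainder $o(\log c)$. Kulikov and Dam Larsen [5] bounded the transition count by $O\big(\log\frac1\varepsilon\,\log(\alpha c/\log\frac1\varepsilon)\big)$ for $\alpha^{-c}<\varepsilon<1/2$. Their constants depend on the sets.

**One band.** Slepian [6] gave asymptotic formulas in several regimes. Deift, Its and Krasovsky [7] obtained a precise quantization rule for eigenvalues in a fixed compact subset of $(0,1)$. For moving thresholds in continuous time, Azimifard [8] proved
$$n(\lambda)=c+\frac L{\pi^2}\log\frac{4\pi^2c}{|L|}+O_A(\log c+|L|) \tag{2}$$
for $6\le L\le A\log c$ and for $6\le -L\le c^{1/3}$. Further from the transition, Bonami and Karoui [9] determined $\log\lambda_l$ up to $O(\log l)$ for $l\ge c$. Kulikov [10] determined the order of $\log(1-\lambda_l)$ for $l<c-\log^2c$.

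### 1.2 New results

For $L\in\mathbb R$, let $\mu_L$ be the unique positive measure on $\mathbb T$ of mass $N$ that minimizes
$$\iint\log\frac1{|z-\zeta|}\,d\mu(z)\,d\mu(\zeta)-L\,\mu(W).$$
Define $\mathcal N(L)=\mu_L(W)$.

**Theorem 1 (main theorem).** For every $N\ge1$, every $W$ and every $\lambda\in(0,1)$,
$$\big|n(\lambda)-\mathcal N(L(\lambda))\big|\le7J.$$
The same holds for $\#\{l:\lambda_l\ge\lambda\}$.

The order of the remainder is optimal. Take $J$ equal, equally spaced bands and $J\mid N$. After a permutation, $B$ is a direct sum of $J$ identical blocks, so $n$ has jumps of size at least $J$. Hence no continuous function approximates $n$ uniformly with error less than $J/2$.

To evaluate $\mathcal N$, define for real $M>0$
$$V(M)=\sum_{k\in\mathbb Z}\min(|k|,M)\,|\widehat{1_W}(k)|^2 .$$
Note that $V(N)=\operatorname{tr}(B-B^2)$ is the quantity estimated in [1].

**Theorem 2.** For every $N$, $W$ and $L\ne0$,
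$$V\Big(\frac N{2|L|}\Big)\le\frac{\mathcal N(L)-N|W|}{L}\le V\Big(\frac N{2|L|}\Big)+\frac J2 .$$

**Corollary 3 (transition region).** Let $0<\varepsilon<1/2$ and $L=L(\varepsilon)$. For every $N$ and $W$,
$$-14J\le P(\varepsilon)-2L\,V\Big(\frac N{2L}\Big)\le JL+14J. \tag{3}$$
In particular,
$$P(\varepsilon)\le\frac{2J}{\pi^2}\,L\,\log^+\frac{\pi Nw}{JL}+2JL+14J. \tag{4}$$
For equal, equally spaced bands, (4) is an equality up to $O(J(1+L))$, with an absolute constant.

Compared with (1) and its variant, (4) divides the argument of the main logarithm by $JL$. It also replaces $\log\frac4{\varepsilon(1-\varepsilon)}$ by the exact coefficient $L$. Moreover, (3) gives a matching lower bound for each individual set $W$.

Let $e_1,\dots,e_{2J}$ be the endpoints of the bands. Put $s_j=1$ if a band ends at $e_j$ in the counterclockwise direction, and $s_j=-1$ if a band begins there. Set
$$\delta=\min_{i\ne j}|e_i-e_j|,\qquad \mathcal E(W)=\sum_{i<j}s_is_j\log\frac1{|e_i-e_j|}.$$

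**Theorem 4 (three-term law).** If $0<|L|\le N\delta/(8J)$, then, with an absolute constant $C$,
$$\Big|n(\lambda)-N|W|-\frac L{\pi^2}\Big(J\log\frac{2\pi eN}{|L|}+\mathcal E(W)\Big)\Big|\le7J+C\,\frac{J^2L^2}{N\delta}.$$

**Corollary 5 (continuous time).** For the operator with kernel $\frac{\sin\pi(x-y)}{\pi(x-y)}$ on $L^2(0,c)$ and $0<|L|\le c/2$,
$$n(\lambda)=c+\frac L{\pi^2}\log\frac{4\pi^2ec}{|L|}+O\Big(1+\frac{L^2}c\Big),$$
with an absolute constant.

This replaces the error in (2) by $O(1)$, on the larger range $|L|\lesssim\sqrt c$.

By scaling, $\mathcal N(L)=N\nu(L/N)$, where the function $\nu$ depends only on $W$.

**Corollary 6 (individual eigenvalues).** For each $x\in(0,1)$ the equation $\nu(\gamma)=x$ has a unique solution $\gamma_W(x)$. If $\min(l,N-l)\ge14J$, then
$$\Big|\log\frac{1-\lambda_l}{\lambda_l}-N\gamma_W(l/N)\Big|\le\frac{14JN}{w\,\min(l,N-l)}.$$

For fixed $W$ and $l/N$ in a compact subset of $(0,1)$, this determines both $\lambda_l$ and $1-\lambda_l$ up to bounded factors. It gives the exact rates in [1, Theorem 3.4].

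Finally, let $\mathbf e_f=(e^{2\pi ifj})_{0\le j<N}$. Call a subspace of $\mathbb C^N$ *$\varepsilon$-accurate* if it approximates every vector $\int_Wg(f)\mathbf e_f\,df$ with $\|g\|_{L^2(W)}\le1$ to squared error at most $\varepsilon$.

**Corollary 7 (dictionaries).** There is $c_W>0$ such that the following holds when $1\le L=L(\varepsilon)\le c_WN$. The least dimension of an $\varepsilon$-accurate subspace is
$$N|W|+\frac J{\pi^2}L\log\frac NL+O_W(L+\log N).$$
There is a multiband modulated DPSS dictionary, in the sense of [1], whose span is $\varepsilon$-accurate and whose size satisfies the same formula.

The error here is of lower order than the second term whenever $L\to\infty$ and $L=o(N)$.

The constant $7$ is not optimized. For small parameters, and for sets with very many tiny gaps, the bounds of [2] can be numerically smaller than ours.

**Method.** A quadrature rule of Gauss–Lobatto type gives the inertia of $B-\lambda$ up to $J$. The Herglotz transform of its error has a rigid nodal structure. From it we build an approximate solution of the equilibrium problem whose defect has mass $O(J)$, and a comparison principle finishes the proof. Equilibrium problems with a step field are familiar from the study of counting probabilities and determinants; see Dyson [11] and Charlier and Claeys [12].

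## 2. The equilibrium measure

Replacing $W$ by the closure of its complement replaces $B$ by $I-B$ and $\mathcal N(L)$ by $N-\mathcal N(-L)$. It leaves $J,w,V,\delta,\mathcal E$ unchanged. Also $\mu_0=Nm$. We therefore assume $L>0$ unless stated otherwise.

Let $\Lambda$ be the Fourier multiplier $|k|$ on $\mathbb T$, and let $\mathsf Pu$ be the harmonic extension of $u$ to the disc. For real functions put
$$\mathcal D(u,v)=\sum_k|k|\,\hat u(k)\overline{\hat v(k)},\qquad \mathcal D(u)=\mathcal D(u,u).$$
If $u$ is continuous and $\Lambda u$ is a finite measure, Abel summation gives $\mathcal D(u)=\int u\,d(\Lambda u)<\infty$.

**Lemma 8.** There is a continuous function $\psi=\psi_L$ on $\mathbb T$ such that, with $K=\{\psi=0\}$,
$$\Lambda\psi=\mu_L-Nm,\qquad 0\le\psi\le L,\qquad \psi=L\text{ on }W,\qquad \operatorname{supp}\mu_L\subset W\cup K.$$

*Proof.* The field $-L1_W$ is bounded and lower semicontinuous. By [13, Theorem I.1.3], the minimizer exists, is unique and has finite energy. By the same theorem, for a suitable constant the function
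$$\psi(z)=2\int\log\frac1{|z-\zeta|}\,d\mu_L(\zeta)-\text{const}$$
satisfies $\psi\ge L1_W$ quasi-everywhere and $\psi\le L1_W$ on the support. The maximum principle for potentials gives $\psi\le L$ everywhere.

Each value of $\psi$ is the limit of its one-sided averages along $\mathbb T$. This follows by dominated convergence from
$$\frac1h\int_0^h\log\frac1{|t-s|}\,dt\le\log\frac1{|s|}+C.$$
So $\psi\ge L1_W$ everywhere.

By lower semicontinuity $K$ is closed, and it is disjoint from $W$. Hence the restriction of $\psi$ to the support is continuous, and the continuity principle for potentials shows that $\psi$ is continuous. The formula for $\Lambda\psi$ follows from $-2\log|1-z|=\sum_{k\ne0}z^k/|k|$ on $\mathbb T$. ∎

The next lemma is a form of the classical Markov property of the Dirichlet integral.

**Lemma 9 (comparison).** Let $u\in C(\mathbb T)$ be real, with $\Lambda u$ a finite signed measure. Suppose $\inf_{F_1}u>\sup_{F_0}u$. Then there is a continuous $\phi:\mathbb T\to[0,1]$, equal to $1$ on $F_1$ and to $0$ on $F_0$, with $\int\phi\,d(\Lambda u)\ge0$.

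*Proof.* Take $\phi=\Phi(u)$ for a suitable smooth nondecreasing $\Phi$. Put $u_r(z)=\mathsf Pu(rz)$. Green's formula gives
$$\int\Phi(u_r)\,\Lambda u_r\,dm=\frac1{2\pi}\iint_{|z|<r}\Phi'(\mathsf Pu)\,|\nabla\mathsf Pu|^2\ge0 .$$
As $r\to1$, we have $u_r\to u$ uniformly, and $\Lambda u_r\,dm\to\Lambda u$ weak-$*$ with bounded total variation. ∎

### Proof of Theorem 2

Write $\Delta=\mathcal N(L)-N|W|$ and $\psi=L1_W+g$. Then $g\ge0$, and $g=0$ on $W$. Since $L\mathcal N(L)=\int\psi\,d\mu_L$,
$$L\Delta=N\int g\,dm+\mathcal D(\psi). \tag{5}$$

Let $M=N/(2L)$. Define $\mathcal D_M$ like $\mathcal D$, with $\min(|k|,M)$ in place of $|k|$. Let $F_M$ be the periodization of the probability density $\sin^2(\pi Mt)/(\pi^2Mt^2)$. Its Fourier coefficients are $(1-|k|/M)_+$, so
$$\mathcal D_M(u,v)=M\int uv\,dm-M\int(F_M*u)\,v\,dm. \tag{6}$$
Consequently, if $v\ge0$ vanishes on $W$, then
$$-M\int v\,dm\le\mathcal D_M(1_W,v)\le0. \tag{7}$$

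*Lower bound.* By (7),
$$\mathcal D(\psi)\ge\mathcal D_M(\psi)\ge L^2V(M)-2LM\int g\,dm.$$
Since $2LM=N$, identity (5) gives $\Delta\ge LV(M)$.

*Upper bound.* Let $\chi(f)=(1-\operatorname{dist}(f,W)/h)_+$ on $\mathbb R/\mathbb Z$, and let $v=\chi-1_W$. Then
$$\int v\le Jh,\qquad \int v^2\le\frac{2Jh}3,\qquad \int\chi'^2\le\frac{2J}h.$$
We have
$$\mathcal N(L)\le\int\chi\,d\mu_L=N\int\chi\,dm+\mathcal D(\chi,\psi)\le N\int\chi\,dm+\frac L2\mathcal D(\chi)+\frac{\mathcal D(\psi)}{2L}.$$
By (5) the last term is at most $\Delta/2$. Hence $\Delta\le2NJh+L\mathcal D(\chi)$.

Using $|k|\le\min(|k|,M)+k^2/(4M)$ and (7), we get
$$\mathcal D(\chi)\le V(M)+\frac{2JMh}3+\frac J{8\pi^2Mh}.$$
Choose $Mh=1/20$. Then
$$\frac\Delta L\le V(M)+J\Big(\frac7{30}+\frac5{2\pi^2}\Big)<V(M)+\frac J2.\qquad∎$$

### Two further estimates

By (6),
$$V(M)=\int_{\mathbb R}\frac{\sin^2\pi Mt}{\pi^2t^2}\,|W\setminus(W+t)|\,dt .$$
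We have $|W\setminus(W+t)|\le\min(J|t|,w)$. Put $y=2\pi Mw/J$. Using $\big|\int_1^ys^{-1}\cos s\,ds\big|\le2$ for $y\ge1$, we obtain
$$V(M)\le\frac J{\pi^2}\int_0^\infty\frac{1-\cos s}{s^2}\min(s,y)\,ds\le\frac J{\pi^2}\Big(\log^+y+\frac{17}4\Big)\le\frac J{\pi^2}\log^+y+\frac J2. \tag{8}$$
For equal, equally spaced bands, $|W\setminus(W+t)|=J|t|$ when $|t|\le w/J$. In that case
$$V(M)\ge\frac J{\pi^2}(\log^+y-2). \tag{9}$$

**Lemma 10.** The function $\mathcal N$ is continuous on $\mathbb R$. For $0<L<L'$,
$$(L'-L)\,|W|\Big(1-\frac{\mathcal N(L')}N\Big)\le\mathcal N(L')-\mathcal N(L)\le\Big(\frac{L'}L-1\Big)\mathcal N(L).$$

*Proof.* Primes denote the objects belonging to $L'$.

For $t>L'/L$, apply Lemma 9 to $t\psi-\psi'$ with $F_1=W$ and $F_0=K$. This gives
$$0\le\int\phi\,d\big(t\mu-\mu'-(t-1)Nm\big)\le t\mathcal N(L)-\mathcal N(L'),$$
and the upper bound follows.

Now let $u=\psi'-\psi$. It equals $L'-L$ on $W$, is nonpositive on $K'$, and is nonnegative on $K$. Therefore
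$$(L'-L)\big(\mathcal N(L')-\mathcal N(L)\big)\ge\int u\,d(\mu'-\mu)=\mathcal D(u)\ge\frac12\iint|u(z)-u(\zeta)|^2\,dm\,dm\ge(L'-L)^2|W||K'|.$$
Apply Lemma 9 to $-\psi'$ with $F_1=K'$ and $F_0=\{\psi'\ge\eta\}$, and let $\eta\downarrow0$. This gives $N|K'|\ge\mu'(K')=N-\mathcal N(L')$, which proves the lower bound.

The two bounds give continuity for $L>0$, and symmetry gives it for $L<0$. Continuity at $0$ follows from Theorem 2 and (8). ∎

## 3. Proof of Theorem 1

Both $n$ and $\mathcal N$ lie in $[0,N]$, so we may assume $N>J$. Since $\mathcal N$ is continuous, one-sided limits reduce both assertions to the case where $\lambda\ne1/2$ is not an eigenvalue. By symmetry assume $\lambda<1/2$. Put
$$a=1-\lambda,\qquad b=\lambda,\qquad \sigma=1_W-\lambda.$$
Thus $\sigma=a$ on the bands, $\sigma=-b$ on the gaps, and $L=\log(a/b)>0$.

The Hermitian form $\int|p|^2\sigma\,dm$ on polynomials $p$ of degree less than $N$ is nondegenerate. Its positive index is $n(\lambda)$.

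### Step 1. A quadrature rule

We use Szegő quadrature [14], in the following form. Let $\rho$ be a finite positive measure on $\mathbb T$ with infinite support. Let $\Phi$ be its monic orthogonal polynomial of degree $d-1$, and put $\Phi^*(z)=z^{d-1}\overline{\Phi(1/\bar z)}$. For each $|\tau|=1$, the polynomial $z\Phi+\tau\Phi^*$ has $d$ simple zeros, all on $\mathbb T$. They are the nodes of a quadrature rule for $\rho$ that has positive weights and is exact for trigonometric polynomials of degree at most $d-1$.

Since $\Phi$ has no zeros on $\mathbb T$, each point of $\mathbb T$ is a node for exactly one $\tau$.

Write $e_j=e^{i\theta_j}$ and let
$$q(\theta)=\pm\prod_{j=1}^{2J}\sin\frac{\theta-\theta_j}2,$$
with the sign chosen so that $\sigma q\ge0$. This is a trigonometric polynomial of degree $J$. Apply Szegő quadrature to $\sigma q\,dm$ with $d=N-J$, choosing $\tau$ so that no node is an endpoint. Denote the weights by $\rho_x$.

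A trigonometric polynomial $t$ of degree at most $N-1$ that vanishes at all endpoints has the form $qt_1$, with $\deg t_1\le d-1$. So the real functional
$$t\mapsto\int t\sigma\,dm-\sum_{x\text{ node}}\frac{\rho_x}{q(x)}\,t(x)$$
vanishes on all such $t$. It is therefore a real combination of evaluations at the endpoints.

Let $X$ consist of the $N-J$ nodes and the $2J$ endpoints. We have found real numbers $\alpha_x$ with
$$\int t\,\sigma\,dm=\sum_{x\in X}\alpha_x\,t(x)\qquad(\deg t\le N-1), \tag{10}$$
and $\alpha_x\sigma(x)>0$ at every node.

Let $k_0$ be the number of nodes in $W$. Let $J_+$ and $J_-$ be the numbers of endpoints with $\alpha_x>0$ and $\alpha_x<0$, so that $J_++J_-\le2J$. Taking $t=|p|^2$ in (10) and counting positive and negative squares gives
$$n(\lambda)\le k_0+J_+,\qquad N-n(\lambda)\le(N-J-k_0)+J_-.$$
With $k_*=k_0+J-J_-$, it follows that
$$k_*\le n(\lambda)\le k_*+J. \tag{11}$$

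### Step 2. The error function and its nodal set

Define
$$H(z)=\int\frac{\zeta+z}{\zeta-z}\,\sigma(\zeta)\,dm(\zeta)-\sum_{x\in X}\alpha_x\frac{x+z}{x-z},\qquad v=\operatorname{Re}H .$$
By (10), $H(z)=O(z^N)$ at the origin. The derivative $H'$ is rational.

At a node, $H$ has a simple pole. At an endpoint it has a logarithmic singularity, plus a simple pole if $\alpha_x\ne0$. In all cases $|H|\to\infty$ at the points of $X$.

The function $H$ continues analytically across $\mathbb T\setminus X$, where
$$\operatorname{Re}H=\sigma,\qquad \operatorname{Im}H=-\frac1\pi\sum_js_j\log\Big|\sin\frac{\theta-\theta_j}2\Big|-\sum_{x\in X}\alpha_x\cot\frac{\theta-\arg x}2. \tag{12}$$

**Lemma 11.** The set $Z=\{z\in\mathbb D:v(z)=0\}$ consists of exactly $2N$ arcs from $0$ to $\mathbb T$, which we call *rays*. Inside $\mathbb D$ they meet only at $0$. Two rays end at each node, and one ends at each endpoint. The function $H$ maps each ray bijectively onto a half of the imaginary axis, and adjacent rays onto opposite halves.

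*Proof.* By (12), $Z$ accumulates on $\mathbb T$ only at points of $X$.

Near a node $x$, the function $1/H$ is conformal. So $\{\operatorname{Re}(1/H)=0\}$ is locally one analytic arc through $x$, and by (12) it meets $\mathbb T$ only at $x$. Thus at most two branches of $Z$ end at $x$.

Near an endpoint, use a conformal or anticonformal Möbius coordinate $\zeta=\varrho e^{i\varphi}$, $0<\varphi<\pi$, in which the endpoint is $0$ and the adjacent band lies along the positive axis. By the reflection principle,
$$v=a-\frac\varphi\pi-\alpha\,\frac{\sin\varphi}\varrho+\varrho\sin\varphi\;h(\zeta),$$
with $\alpha$ real and $h$ smooth near $0$. Concavity of the sine on $[0,\pi]$ gives $\sin\varphi+(\pi a-\varphi)\cos\varphi\ge\sin\pi a$. Hence, for small $\varrho$,
$$\frac\partial{\partial\varphi}\,\frac v{\sin\varphi}=-\frac{\sin\varphi+(\pi a-\varphi)\cos\varphi}{\pi\sin^2\varphi}+O(\varrho^2)<0 .$$
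Since $v/\sin\varphi$ runs from $+\infty$ to $-\infty$, exactly one branch of $Z$ ends at the endpoint.

So $Z$ is a finite graph with at most $2(N-J)+2J=2N$ ends on $\mathbb T$. Regard these ends as distinct leaves. There are no other leaves, because $v$ is harmonic. There are no cycles in $\mathbb D$, by the maximum principle. The origin has degree at least $2N$, and any other critical point of $H$ on $Z$ has degree at least $4$.

A finite tree has $2+\sum(\deg-2)$ leaves, where the sum is over its interior vertices. Therefore $Z$ is a single star with exactly $2N$ rays, and every bound above is attained. In particular, $H$ vanishes to order exactly $N$ at $0$, and $H'\ne0$ on $Z\setminus\{0\}$.

Along each ray, $\operatorname{Im}H$ is thus strictly monotone, from $0$ to $\pm\infty$. The signs alternate because $H(z)\sim\text{const}\cdot z^N$ at the origin. ∎

The rays cut $\mathbb D$ into $2N$ Jordan domains, on which the sign of $v$ alternates. They are of two kinds.

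- The two rays ending at a node $x$ bound a *petal*. On it, $v$ has the sign opposite to $\sigma(x)$.
- Each component $A$ of $\mathbb T\setminus X$ bounds, together with two rays, a *sector* $S_A$. On it, $v$ has the sign of $\sigma|_A$.

Let $r(A)\in\{0,1,2\}$ be the number of ends $x$ of $A$ with $\alpha_x\,\sigma|_A<0$. Such ends are endpoints of $W$, so
$$\sum_{A\subset W}r(A)=J_-,\qquad \sum_{A\not\subset W}r(A)=J_+ . \tag{13}$$

### Step 3. Mapping properties

Put $Y=2/H$. This function is continuous on $\overline{\mathbb D}\setminus\{0\}$, vanishes on $X$, and has a pole of order $N$ at $0$.

Let $c_1=1/a$ and $c_2=-1/b$. Let $D_i$ be the open disc with centre $c_i$ and radius $|c_i|$, and let $C_i=\partial D_i$. Let $\Pi_1\supset D_1$ and $\Pi_2\supset D_2$ be the open right and left half-planes. By (12), $Y$ maps the bands into $C_1$ and the gaps into $C_2$.

**Lemma 12.** The function $Y$ maps each petal over a band conformally onto $\Pi_2$, and each petal over a gap conformally onto $\Pi_1$. For an arc $A$, let $i=1$ if $A\subset W$ and $i=2$ otherwise. Then:

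(a) As $A$ is traversed counterclockwise, $Y$ winds $1-r(A)$ times clockwise around $C_i$.

(b) $Y(S_A)\subset\Pi_i$. On $S_A$, the function $Y$ takes each value in $\Pi_i\setminus\overline{D_i}$ once and each value in $D_i$ exactly $r(A)$ times.

(c) Apart from finitely many points, $Y|_A$ passes each point of $C_i$ at most once clockwise and at most $r(A)$ times counterclockwise.

*Proof.* Suppose $r(A)=0$. By (12), $\operatorname{Im}H$ runs from $-\infty$ to $+\infty$ if $A\subset W$, and from $+\infty$ to $-\infty$ otherwise. In both cases $\arg H$ increases by $\pi$. Each end counted by $r(A)$ reverses the limit at that end. So in general $\arg H$ increases by $\pi(1-r(A))$. On $A$ we have $Y-c_i=c_i\overline H/H$, which proves (a).

The two rays bounding a petal or a sector are mapped once onto the extended imaginary axis. Compose $Y$ with a Möbius map of the relevant half-plane onto a disc, and apply the argument principle. This proves the statement about petals and, using (a), proves (b).

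Let $z\in A$ with $Y'(z)\ne0$. A half-neighbourhood of $z$ in $S_A$ is mapped onto a half-neighbourhood of $Y(z)$. The image lies outside $D_i$ if the passage is clockwise, and inside $D_i$ otherwise. So (c) follows from (b). ∎

If $r(A)=0$, then (b) and the open mapping theorem show that $Y$ maps $S_A$ conformally onto $\Pi_i\setminus\overline{D_i}$.

### Step 4. An approximate equilibrium potential

Define
$$G(y)=\min\big(\log|y-c_1|,\ \log|y-c_2|\big),\qquad \ell=\{y:\operatorname{Re}y=(c_1+c_2)/2\}.$$
Since $a>b$, the line $\ell$ lies in $\Pi_2$ and crosses $C_2$. We have $G=\log|y-c_1|$ to the right of $\ell$, and $G=\log|y-c_2|$ to its left.

The $2J$ rays ending at endpoints cut $\mathbb D$ into one *wedge* over each band and one over each gap.

Consider a gap containing $j$ nodes, which divide it into consecutive arcs $A_0,\dots,A_j$. If $j\ge3$, then $r(A_1)=\dots=r(A_{j-1})=0$. In each of $S_{A_1}$ and $S_{A_{j-1}}$, the preimage under $Y$ of the half-line $(-\infty,2c_2]$ is then a curve from $0$ to $\mathbb T$. Call the part of the wedge between these two curves the *core*. If $j\le2$, the core is empty. Call the rest of the gap wedge the *margin*.

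Each margin contains at most two petals. Apart from these and the rays, it consists either of at most three sectors, or of two sectors and two half-sectors. A half-sector is mapped conformally onto the upper or lower half of $\Pi_2\setminus\overline{D_2}$.

Define
$$U=\begin{cases}\log|Y-c_1|&\text{on band wedges},\\ G(Y)&\text{on margins},\\ \log|Y-c_2|&\text{on cores}.\end{cases}$$
The imaginary axis lies to the right of $\ell$, and $(-\infty,2c_2]$ lies to its left. So the definitions agree in a neighbourhood of each dividing curve, away from the origin.

On $\mathbb T$, the function $U$ is continuous. It equals $-\log a$ on $W$ and is at most $-\log b$ on the gaps. Thus
$$\psi_*:=-U|_{\mathbb T}-\log b\quad\text{satisfies}\quad \psi_*\ge0\text{ on }\mathbb T,\qquad \psi_*=L\text{ on }W. \tag{14}$$
Let $K_*=\{\psi_*=0\}$. This set contains the boundary arcs of the cores, and all points of the gaps at which $Y$ lies on or to the left of $\ell$.

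Define a signed measure on $\overline{\mathbb D}$ by
$$\kappa=\frac1{2\pi}\,\nabla^2U\big|_{\mathbb D\setminus\{0\}}-(\partial_rU)\,m ,$$
where $\nabla^2$ is the distributional Laplacian and the second term lives on $\mathbb T$.

We check that Green's formula applies to $U$.

- Away from the origin, $U$ is harmonic except at finitely many logarithmic poles and on finitely many analytic arcs in $Y^{-1}(\ell)$. It is continuous across those arcs.
- Near the origin, $U+N\log|z|$ is Lipschitz.
- At small distance $\varrho$ from a point of $X$, we have $|\nabla U|=O(|Y'|)=O\big(1/(\varrho\log^2\varrho)\big)$.

So $\kappa$ is finite, and small semicircles about the points of $X$ contribute nothing in the limit. For every trigonometric polynomial $\phi$, Green's formula gives
$$\int\mathsf P\phi\,d\kappa=N\int\phi\,dm+\int\psi_*\,\Lambda\phi\,dm .$$
Hence $\mu_*:=Nm+\Lambda\psi_*$ is a finite signed measure, and
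$$\int\phi\,d\mu_*=\int\mathsf P\phi\,d\kappa\qquad\text{for all }\phi\in C(\mathbb T). \tag{15}$$

**Lemma 13.** The measure $\kappa$ and its positive and negative parts satisfy
$$\kappa(W)=k_*,\qquad \kappa^-(\overline{\mathbb D}\setminus W)\le6J,\qquad \kappa^+\big(\overline{\mathbb D}\setminus(W\cup K_*)\big)\le\tfrac{13}2J .$$

*Proof.* Where $U=\log|Y-c_i|$, the Cauchy–Riemann equations show that the boundary part of $\kappa$ is $-\frac1{2\pi}\,d\arg(Y-c_i)$. There are $k_0+J$ arcs $A$ in $W$. So Lemma 12(a) and (13) give $\kappa(W)=k_0+J-J_-=k_*$.

*Band wedges.* By Lemma 12, the part of $\kappa$ inside these wedges consists of positive point masses at the solutions of $Y=c_1$. Their total mass is $J_-$.

*Cores.* Here $Y\ne c_2$, so $\kappa$ has no interior mass. The boundary part is positive by Lemma 12(c), and it lies on $K_*$.

*Margins.* In the $y$-plane,
$$\frac1{2\pi}\nabla^2G=\delta_{c_1}+\delta_{c_2}-\omega,$$
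where $\omega$ is a positive measure with a density along $\ell$. Its mass is $1$, because the flux of $G$ at infinity is that of $\log|y|$.

Let $\beta=\frac1{2\pi}\partial_nG\,ds$ on $C_2$, with the normal pointing out of $D_2$. With respect to normalized arc length on $C_2$, the density of $\beta$ is $1$ to the left of $\ell$. To the right of $\ell$ it is
$$\operatorname{Re}\frac{y-c_2}{y-c_1}=\frac{1-p(y)}2,\qquad p(y)=\frac{|c_1-c_2|^2-c_2^2}{|y-c_1|^2}.$$
Here $p$ is the exterior Poisson kernel, so it is positive and has mean $1$ on $C_2$. Therefore
$$\|\beta^+\|\le1,\qquad \|\beta^-\|\le\tfrac12,\qquad \beta^+(\text{right of }\ell)\le\tfrac12 .$$

Put $\Omega=\Pi_2\setminus\overline{D_2}$. Gauss's theorem gives $\beta(C_2)=1-\omega(D_2)=\omega(\Omega)$. It follows that
$$\omega(\Omega)+\|\beta^-\|=\|\beta^+\|\le1,\qquad \omega(D_2)+\|\beta^+\|=1+\|\beta^-\|\le\tfrac32. \tag{16}$$

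Inside a margin, $\kappa$ is the pull-back under $Y$ of $\delta_{c_1}+\delta_{c_2}-\omega$. On its boundary arcs, $\kappa$ is the pull-back of $\beta$ along clockwise passages and of $-\beta$ along counterclockwise passages. Lemma 12 now gives the following bounds.

- A petal carries one positive unit mass and nothing else.
- A sector $S_A$, together with $A$, carries negative mass at most
$$\omega(\Omega)+\|\beta^-\|+r(A)\big(\omega(D_2)+\|\beta^+\|\big)\le1+\tfrac32r(A),$$
by (16). Its positive mass outside $K_*$ is at most
$$\beta^+(\text{right of }\ell)+r(A)\big(1+\|\beta^-\|\big)\le\tfrac12+\tfrac32r(A).$$
- A half-sector satisfies half of these bounds with $r(A)=0$, because $\omega$ and $\beta$ are symmetric under complex conjugation.

Sum over the $J$ gaps and use (13). The negative mass outside $W$ is at most $3J+\frac32J_+\le6J$. The positive mass outside $W\cup K_*$ is at most
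$$J_-+2J+\tfrac32J+\tfrac32J_+\le\tfrac{13}2J.\qquad∎$$

### Step 5. Comparison

Let $L'>L$. By (14), the function $\psi_{L'}-\psi_*$ is a positive constant on $W$ and is nonpositive on $\{\psi_{L'}=0\}$. Apply Lemma 9 to these two sets. Since $0\le\mathsf P\phi\le1$, identity (15) and Lemma 13 give
$$\mathcal N(L')=\int\phi\,d\mu_{L'}\ge\int\mathsf P\phi\,d\kappa\ge k_*-6J .$$

Let $0<L'<L$. The function $\psi_*-\psi_{L'}$ is a positive constant on $W$ and is nonpositive on $K_*$. In the same way,
$$\mathcal N(L')\le\int\phi\,d\mu_{L'}\le\int\mathsf P\phi\,d\kappa\le k_*+\tfrac{13}2J .$$

Let $L'\to L$ in both inequalities and use (11). We obtain
$$-\tfrac{13}2J\le n(\lambda)-\mathcal N(L)\le7J.$$
This proves Theorem 1. ∎

## 4. Proof of Theorem 4

By Theorem 1 and symmetry, it suffices to evaluate $\mathcal N(L)$ for $L>0$. Put
$$\eta=\frac{JL}{N\delta}\le\frac18,\qquad d=\frac{2L}N\le\frac\delta{4J}.$$
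All implied constants in this section are absolute, and $\psi'$ now means $d\psi/d\theta$.

**The zero set of $\psi$.** We claim that $\psi(z_0)=0$ whenever $z_0\in\mathbb T$ has Euclidean distance at least $d$ from $W$. Choose $r\in(0,1)$ with $(1-r)/\sqrt r=d$, and set
$$\chi(z)=\frac{2L|z-z_0|^2}{d^2+|z-z_0|^2}=2L\Big(1-\frac{1-r}{1+r}\sum_kr^{|k|}(z\bar z_0)^k\Big).$$
Then $\chi\ge L1_W$, and $|\Lambda\chi|\le4Lr/(1-r^2)<2L/d=N$.

Suppose $\psi(z_0)>0$. Apply Lemma 9 to $\psi-\chi$ with $F_1=\{z_0\}$ and $F_0=W\cup K$. It gives
$$0\le-\int\phi\,(N+\Lambda\chi)\,dm<0,$$
a contradiction. This proves the claim. In particular, $\psi$ vanishes at the midpoint of every gap.

Off the support of $\mu_L$, the function $\psi$ is strictly convex in $\theta$, because $-\log|\sin(\theta/2)|$ is. So no component of $\{\psi>0\}\setminus W$ has both ends in $K$. Hence this set consists of $2J$ arcs $I_j$, where $I_j$ joins $e_j$ to a point $\tilde e_j$ with $|\tilde e_j-e_j|\le d$. Along $I_j$, the function $\psi$ decreases strictly from $L$ to $0$.

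**The profile of $\psi$.** The function
$$F(z)=\int\frac{\zeta+z}{\zeta-z}\,d\mu_L(\zeta)$$
has positive real part, and satisfies $F(0)=N$ and $\operatorname{Im}F=-\partial_\theta\mathsf P\psi$. Its boundary values are positive almost everywhere on $W\cup K$. On $I_j$ they equal $-i\psi'$, so $\arg F=s_j\pi/2$ there.

Since $\arg F$ is bounded, the Schwarz formula recovers $\log F$ from these boundary arguments. It gives
$$|F(z)|=N\prod_{i=1}^{2J}\Big|\frac{z-\tilde e_i}{z-e_i}\Big|^{1/2}.$$

Let $h_j$ be the angular length of $I_j$, and parametrize $I_j$ by $\theta=\theta_j+s_jh_jt$ with $0<t<1$. On $I_j$, each factor with $i\ne j$ is $e^{O(d/\delta)}$. Therefore
$$|\psi'|=N\sqrt{(1-t)/t}\;e^{O(\eta)}\qquad\text{on }I_j.$$
Integrating over $I_j$ gives $h_j=\frac{2L}{\pi N}e^{O(\eta)}$.

It follows that $d\psi=-L\sum_js_j\,d\pi_j$, where $\pi_j$ is a probability measure on $I_j$. In the variable $t$, its density is $p_0(t)e^{O(\eta)}$, with
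$$p_0(t)=\frac2\pi\sqrt{\frac{1-t}t}.$$

**The energy.** Substitute $t=(1-\cos\varphi)/2$. Then $p_0\,dt=\pi^{-1}(1+\cos\varphi)\,d\varphi$, and
$$-\log|t-t'|=\log4+2\sum_{k\ge1}\frac{\cos k\varphi\,\cos k\varphi'}k .$$
So $p_0$ has mean $\frac14$ and logarithmic energy $\log4+\frac12$.

The first term in (5) is therefore
$$N\int g\,dm=N\sum_j\frac{Lh_j}{8\pi}\,e^{O(\eta)}=\frac{JL^2}{2\pi^2}\big(1+O(\eta)\big).$$

For the second term, the Fourier expansion of the logarithm gives
$$\mathcal D(\psi)=\frac1{2\pi^2}\iint\log\frac1{|z-\zeta|}\,d\psi(z)\,d\psi(\zeta).$$
The logarithmic energy of $\pi_j$ is
$$\log\frac4{h_j}+\frac12+O(\eta)=\log\frac{2\pi N}L+\frac12+O(\eta).$$
No logarithmic factor enters this error, because $\pi_j$ has mass exactly $1$. For $i\ne j$, the mutual energy of $\pi_i$ and $\pi_j$ is $-\log|e_i-e_j|+O(d/\delta)$. Hence
$$\mathcal D(\psi)=\frac{L^2}{\pi^2}\Big(J\log\frac{2\pi N}L+\frac J2+\mathcal E(W)+O(J\eta)\Big).$$

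Substituting both terms in (5) gives
$$\mathcal N(L)=N|W|+\frac L{\pi^2}\Big(J\log\frac{2\pi eN}L+\mathcal E(W)\Big)+O(JL\eta).\qquad∎$$

## 5. Proofs of the corollaries

**Corollary 3.** Theorem 1 gives $|P(\varepsilon)-(\mathcal N(L)-\mathcal N(-L))|\le14J$. Together with Theorem 2 this proves (3). Inequality (8) with $M=N/(2L)$ then gives (4), and (9) gives the sharpness statement. ∎

**Corollary 5.** Take $W=[0,c/N]$ with $N>c$. The eigenvalues of $B$ are the nonzero eigenvalues of the operator on $L^2(0,c)$ with kernel
$$\frac{\sin\pi(x-y)}{N\sin(\pi(x-y)/N)} .$$
As $N\to\infty$, this kernel converges uniformly to the sinc kernel. So the counting functions converge at every $\lambda$ that is not an eigenvalue of the limit.

Here $J=1$, $\mathcal E(W)=\log\delta$ and $N\delta\to2\pi c$. If $0<|L|<\pi c/4$, Theorem 4 applies for all large $N$, and we pass to the limit. Thresholds that are eigenvalues follow by right continuity of $n$. ∎

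**Corollary 6.** By Lemma 10 and symmetry, $\nu$ is continuous and nondecreasing. On any interval where $\xi\le\nu\le1-\xi$, its difference quotients are at least $\xi w$. Since $\nu(0)=|W|\in(0,1)$, the function $\nu$ takes each value in $(0,1)$ exactly once.

Let $L_l=L(\lambda_l)$. We have $n(\lambda_l)\le l<\#\{j:\lambda_j\ge\lambda_l\}$. So Theorem 1 gives
$$|\nu(L_l/N)-l/N|\le7J/N.$$
Put $\xi=\min(l,N-l)/(2N)$. Both $\nu(L_l/N)$ and $l/N$ lie in $[\xi,1-\xi]$. Hence $|L_l-N\gamma_W(l/N)|\le7J/(\xi w)$. ∎

**Corollary 7.** The vectors to be approximated form the image of the unit ball under $B^{1/2}$. By the min–max principle, the least dimension of an $\varepsilon$-accurate subspace is $n(\varepsilon)$.

Let $W_1,\dots,W_J$ be the bands. The eigenvectors of the prolate matrix of $W_i$ are modulated DPSS vectors. For each $i$, put into the dictionary those whose eigenvalue exceeds $\varepsilon/J$. The distance from $\int_Wg\,\mathbf e_f\,df$ to the span of the dictionary is then at most
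$$\sum_i\sqrt{\varepsilon/J}\;\|g\|_{L^2(W_i)}\le\sqrt\varepsilon .$$

We have $0\le L(\varepsilon/J)-L(\varepsilon)\le\log2J$. If $c_W$ is small enough, Theorem 4 applies to $W$ at threshold $\varepsilon$ and to each $W_i$ at threshold $\varepsilon/J$. It gives the stated formula for $n(\varepsilon)$ and, after summing over $i$, for the size of the dictionary. ∎
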